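\documentclass[a4paper,11pt]{article}

\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{fullpage}
\setlist{nosep}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}

\newcommand{\K}{\mathbb K}
\newcommand{\B}{\mathbb B}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ab}[1]{\left\langle#1\right\rangle}

\title{\sc A Complete Lattice That Does Not Occur\\in the Degrees of Constructibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We consider the problem of which lattices can be initial segments of the degrees of constructibility of sets. Dorais proved that every constructible dual algebraic lattice can, and Lubarsky proved that completeness is necessary for countable lattices. We show that completeness is not sufficient in general. We define in $L$ a complete lattice that satisfies both infinite distributive laws, and prove in $\mathsf{ZFC}$ that it is not isomorphic to any interval of the degrees of constructibility. Hence it is also not the lattice of intermediate models of any set-generic extension.
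\end{abstract}

Two sets of ordinals $x$ and $y$ have the same \textbf{degree of constructibility} if $L[x]=L[y]$. We identify the degree of $x$ with the class $L[x]$, and order degrees by inclusion. An \textbf{interval} of degrees is a collection of the form
\begin{align*}
\{L[z]\mid L[x]\subseteq L[z]\subseteq L[y]\},
\end{align*}
and for $L[x]=L$ we obtain the initial segments with a top element.

The problem of determining the possible shapes of the degrees goes back to Sacks \cite{Sac71}, who used perfect trees to add a minimal degree to $L$. Adamowicz \cite{Ada76} realised every finite lattice. Farrington \cite{Far82} used Souslin trees to realise every constructible well-founded lattice with a top and a bottom. Call a lattice \textbf{dual algebraic} if its order dual is algebraic, so that in particular it is complete. Groszek and Shore \cite{GS88} realised the dual algebraic lattices that are countable in $L$ by degrees of reals. Dorais \cite{Dor07} removed the bound on the size by allowing degrees of arbitrary sets.

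\begin{fct}[Dorais]
Every dual algebraic lattice of $L$ is isomorphic to an initial segment of the degrees of constructibility in some generic extension of $L$.
\end{fct}

In the other direction, Lubarsky \cite{Lub87} proved that a countable lattice with a top that is an initial segment of the degrees of reals has to be complete. More recently, Notaro \cite{Not25} showed that the full power set of $\omega$ is not isomorphic to an ideal of the degrees of reals. These results leave open whether Dorais's theorem extends to all complete lattices of $L$.

We will show that it does not, even for complete lattices that satisfy both \textbf{infinite distributive laws}
\begin{align*}
a\wedge\bigvee X=\bigvee_{x\in X}(a\wedge x)\qquad\text{and}\qquad a\vee\bigwedge X=\bigwedge_{x\in X}(a\vee x).
\end{align*}
Our counterexample is not isomorphic to an interval of degrees in any model of $\mathsf{ZFC}$. We make no assumption on how that model was obtained, on which cardinals it preserves, or on where the isomorphism lives. The lattice has size $\aleph_3$ in $L$. We do not decide whether completeness suffices for countable lattices.

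In the first section we define the lattice and show that, if it were an interval of degrees, then its lower part would contain no new sequences of length $\omega_2^L$. The reason is that a new set would determine a gap in the lattice, whereas such gaps in the degrees can be filled. This step is in the spirit of Lubarsky's theorem. In the second section we use an open game to show that intervals without new short sequences satisfy an infinitary lattice law, and we check that the lower part of our lattice violates this law.

We work in $\mathsf{ZFC}$. The symbols $\omega_1$ and $\omega_2$ without a superscript always denote the cardinals of $L$. A \textbf{model} is a class of the form $L[y]$ for a set of ordinals $y$, and we call $y$ a \textbf{generator} of it. We write $<_y$ for the canonical well-order of $L[y]$. Subsets of $L$, and sequences of such subsets, are tacitly coded as sets of ordinals. We will often use the following remark. Suppose that $M\subseteq N$ are models and that every $\kappa$-sequence of ordinals in $N$ belongs to $M$. Then every $\kappa$-sequence in $N$ of elements of $M$ belongs to $M$, as we see by replacing each term by its position in $<_y$ for a generator $y$ of $M$.

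\section*{The Lattice}

The following definition is made in $L$. Let $T={}^{<\omega_1}2$ and let $\B$ be the regular open algebra of $T$. For $t\in T$ we write $[t]\in\B$ for the cone of extensions of $t$. The algebra $\B$ is atomless and has size $\omega_2$, and the cones are dense in it. Let $\Lambda$ be the disjoint union of $T$ and $\omega_2$. We put $b_t=[t]$ for $t\in T$ and $b_i=0$ for $i\in\omega_2$, and we fix pairwise distinct infinite ordinals $\alpha_i<\omega_2$ for $i\in\Lambda$.

\begin{dfn}
The lattice $\K$ consists of the pairs
\begin{align*}
(b,f)\in\B\times\prod_{i\in\Lambda}(\alpha_i+1)\quad\text{such that }b_i\leq b\text{ whenever }f(i)>0,
\end{align*}
ordered coordinatewise.
\end{dfn}

In $L$, the set $\K$ is closed under arbitrary joins and meets of the product. Both infinite distributive laws hold in complete Boolean algebras and in complete chains, so $\K$ is a complete lattice that satisfies both laws. The elements below $(1,0)$ form a copy of $\B$.

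For $i\in\Lambda$ and $1\leq\nu\leq\alpha_i$, let $j(i,\nu)=(b_i,f)$, where $f(i)=\nu$ and $f$ is $0$ elsewhere. For a constructible set $I\subseteq\omega_2$, let $1_I=(1,f)$, where $f(i)=\alpha_i$ for $i\in T\cup I$ and $f(i)=0$ otherwise.

For the rest of this section we assume that $e\mapsto M_e$ is an isomorphism from $\K$ onto an interval of degrees. We fix a generator $y_0$ of the least model $M_0$, and abbreviate $M_{1_I}$ by $N_I$. The purpose of the ordinals $\alpha_i$ is to let each $N_I$ recognise the isomorphism.

\begin{lmm}\label{recognition}
There is one formula that defines in each $N_I$, from $y_0$ and fixed constructible parameters, the relation ``$e\leq 1_I$ and $y$ generates $M_e$''.
\end{lmm}
\begin{proof}
Call a nonzero element of $\K$ irreducible if it is not the join of two strictly smaller elements. We claim that the irreducible elements are exactly the $j(i,\nu)$. Every $(b,f)<j(i,\nu)$ has $f(i)<\nu$, so $j(i,\nu)$ is irreducible. Conversely, let $(b,f)$ be irreducible. Then $f\neq0$, since $\B$ is atomless. If $f$ had two nonzero values, we could write $(b,f)$ as a join by erasing one or the other. So $f$ has a single nonzero value, say at $i$. Now $(b,f)=(b_i,f)\vee(b,0)$ gives $b=b_i$.

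Thus the irreducible elements below $1_I$ form a disjoint union of chains, one of order type $\alpha_i+1$ for each $i\in T\cup I$, and elements of different chains are incomparable.

The models that contain $y_0$ and are included in $N_I$ are exactly the $M_e$ with $e\leq1_I$. The model $N_I$ computes their inclusion order correctly, and order types of well-orders are absolute. Since the $\alpha_i$ are distinct, $N_I$ can identify each $M_{j(i,\nu)}$ with $i\in T\cup I$. It can then identify $M_{([t],0)}$ as the largest of these models that is properly included in $M_{j(t,1)}$. Finally, any $(b,f)\leq1_I$ is the least upper bound of the elements $([t],0)$ with $[t]\leq b$ and the elements $j(i,f(i))$ with $f(i)>0$.
\end{proof}

We can now show that a new set cannot appear if there are enough unused coordinates above it.

\begin{lmm}\label{gap}
Let $\lambda\in\{\omega,\omega_1,\omega_2\}$, and let $I,J\subseteq\omega_2$ be disjoint constructible sets with $|J|=\lambda$ in $L$. Suppose that every sequence of ordinals of length less than $\lambda$ in $N_{I\cup J}$ belongs to $N_I$. If $X\in N_I$ is a subset of $\lambda$ such that $X\cap\xi\in L$ for all $\xi<\lambda$, then $X\in L$.
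\end{lmm}
\begin{proof}
Let $\ab{i_\nu\mid\nu<\lambda}\in L$ enumerate $J$ without repetitions, and let $w$ generate $N_I$. For $\xi<\lambda$ we define
\begin{align*}
P_\xi=I\cup\{i_\nu\mid\nu\in X\cap\xi\},\qquad Q_\xi=P_\xi\cup\{i_\nu\mid\xi\leq\nu<\lambda\}.
\end{align*}
Each of these sets is constructible, and both sequences belong to $N_I$. The $P_\xi$ increase, the $Q_\xi$ decrease, and $P_\xi\subseteq Q_\eta$ for all $\xi,\eta<\lambda$. We will find a model that includes every $N_{P_\xi}$ and is included in every $N_{Q_\eta}$.

Working in $N_{Q_0}=N_{I\cup J}$ and using Lemma~\ref{recognition}, we recursively choose a generator $u_\xi$ of each $N_{Q_\xi}$.
\begin{itemize}
\item Let $u_0$ be any generator of $N_{Q_0}$.
\item Let $u_{\xi+1}$ be the $<_{u_\xi}$-least generator of $N_{Q_{\xi+1}}$.
\item Let $\xi$ be a limit. Say that a sequence of ordinals $g\in N_I$ of length $\xi$ \textbf{describes} $u$ if, for all sufficiently large $\zeta<\xi$, the set $u$ is the $g(\zeta)$-th element in $<_{u_\zeta}$. Take the $<_w$-least $g$ that describes a generator of $N_{Q_\xi}$, and let $u_\xi$ be that generator.
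\end{itemize}
In the limit case such a $g$ exists. Indeed, any generator of $N_{Q_\xi}$ belongs to $L[u_\zeta]$ for all $\zeta<\xi$. Its sequence of positions lies in $N_{I\cup J}$, and hence in $N_I$. Note also that the choice of $u_\xi$ at a limit depends only on a tail of $\ab{u_\zeta\mid\zeta<\xi}$.

Let $v_\xi$ be the $<_{u_\xi}$-least generator of $N_{P_\xi}$, and let $v=\ab{v_\xi\mid\xi<\lambda}$.

\smallskip
\textbf{Claim.}\quad $v\in N_{Q_\eta}$ for every $\eta<\lambda$.

\smallskip
\textit{Proof of claim.} The model $N_{Q_\eta}$ contains $y_0$, $w$, $X$ and $u_\eta$. By Lemma~\ref{recognition} it recognises the generators of $N_{P_\xi}$ and $N_{Q_\xi}$ for $\xi\geq\eta$, uniformly in $\xi$. It can therefore run the recursion from stage $\eta$ on, and it obtains the same sets $u_\xi$ and $v_\xi$. So it contains $\ab{v_\xi\mid\eta\leq\xi<\lambda}$. The remaining part $\ab{v_\xi\mid\xi<\eta}$ is a sequence in $N_{I\cup J}$ of fewer than $\lambda$ elements of $N_{Q_\eta}$. By the hypothesis of the lemma, it belongs to $N_{Q_\eta}$ as well.\hfill$\blacksquare$

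\smallskip
It follows that $N_{P_\xi}\subseteq L[v]\subseteq N_{Q_\eta}$ for all $\xi,\eta<\lambda$. Hence $L[v]=M_{(b,f)}$ for some $(b,f)\in\K$ with $1_{P_\xi}\leq(b,f)\leq1_{Q_\eta}$ for all $\xi,\eta<\lambda$. If $\nu\in X$, then $i_\nu\in P_{\nu+1}$, so $f(i_\nu)>0$. If $\nu\notin X$, then $i_\nu\notin Q_{\nu+1}$, so $f(i_\nu)=0$. Since $f\in L$, we conclude that $X\in L$.
\end{proof}

To pass from subsets of $\lambda$ to sequences of arbitrary ordinals, we use Jensen's covering theorem (see \cite[Theorem 18.30]{Jech}). It states that if $0^\sharp$ does not exist, then every set of ordinals $X$ is included in a constructible set of cardinality at most $|X|+\aleph_1$. It applies inside any model all of whose reals are constructible.

\begin{lmm}\label{covering}
Let $N$ be a model all of whose reals are constructible.
\begin{enumerate}[label=(\roman*)]
\item If $W\subseteq N$ is a model with $\omega_2^W=\omega_2^N$, then every sequence of ordinals in $N$ of length less than $\omega_1$ belongs to $W$.
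\item If $\kappa\in\{\omega_1,\omega_2\}$ and every subset of $\kappa$ in $N$ is constructible, then every $\kappa$-sequence of ordinals in $N$ is constructible.
\end{enumerate}
\end{lmm}
\begin{proof}
Note that $\omega_1^N=\omega_1$.

(i)\quad It suffices to consider an $\omega$-sequence $g\in N$. Cover its range by a set of ordinals $Y\in L$ of size at most $\omega_1$ in $N$. The order type of $Y$ is less than $\omega_2^N=\omega_2^W$, so $W$ contains an injection $k:Y\to\omega_1$. The sequence $k\circ g$ is bounded in $\omega_1$. It is therefore coded by a real of $N$, and is constructible. Hence $g\in W$.

(ii)\quad The ordinal $(\kappa^+)^L$ is a cardinal in $N$, since otherwise $N$ would contain a nonconstructible well-order of $\kappa$. So the range of a $\kappa$-sequence $g\in N$ is covered by some $Y\in L$ of order type less than $(\kappa^+)^L$. Take an injection $k:Y\to\kappa$ in $L$. Then $k\circ g$ is coded by a subset of $\kappa$, so $g\in L$.
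\end{proof}

\begin{thm}\label{no new sequences}
Every $\omega_2$-sequence of ordinals in $N_\varnothing$ is constructible.
\end{thm}
\begin{proof}
Call a constructible set $I\subseteq\omega_2$ \textbf{sparse} if $\omega_2\setminus I$ has size $\omega_2$ in $L$. We apply Lemma~\ref{gap} three times. All sets of coordinates below are constructible, and their sizes are computed in $L$.

First, if $I$ is sparse, then every real of $N_I$ is constructible. To see this, take a countably infinite $J\subseteq\omega_2\setminus I$ and apply Lemma~\ref{gap} with $\lambda=\omega$. Its hypotheses on short sequences and initial segments are trivial in this case.

Second, if $I$ is sparse, then every subset of $\omega_1$ in $N_I$ is constructible. Among the sets $J\subseteq\omega_2\setminus I$ of size $\omega_1$, choose one for which the second uncountable cardinal of $N_{I\cup J}$ is least. Split $J$ into two sets $J_0$ and $J_1$ of size $\omega_1$, and let $W=N_{I\cup J_0}$ and $N=N_{I\cup J}$. We have $\omega_2^W\leq\omega_2^N$ because $W\subseteq N$, so $\omega_2^W=\omega_2^N$ by the choice of $J$. Since $I\cup J$ is sparse, the reals of $N$ are constructible. By Lemma~\ref{covering}(i), every sequence of ordinals in $N$ of length less than $\omega_1$ belongs to $W$. The proper initial segments of any subset of $\omega_1$ in $W$ are coded by reals, so they are constructible. Lemma~\ref{gap}, applied to $I\cup J_0$ and $J_1$, now shows that every subset of $\omega_1$ in $W\supseteq N_I$ is constructible.

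Third, let $J$ be a sparse set of size $\omega_2$. By the second step and Lemma~\ref{covering}(ii), every sequence of ordinals in $N_J$ of length less than $\omega_2$ is constructible. Lemma~\ref{gap}, applied to $\varnothing$ and $J$, shows that every subset of $\omega_2$ in $N_\varnothing$ is constructible. The theorem follows by Lemma~\ref{covering}(ii).
\end{proof}

\section*{Limits}

We now forget the assumption of the previous section, and study intervals of degrees in a model without new $\omega_2$-sequences. The next definition is made in $L$.

\begin{dfn}
Let $K$ be a complete lattice and let $\ab{A_\xi\mid\xi<\omega_1}$ be a sequence of nonempty subsets of $K$. A \textbf{selector} is a function $s$, defined on an unbounded subset of $\omega_1$, with $s(\xi)\in A_\xi$ for all $\xi\in\dom(s)$. We let
\begin{align*}
\limsup s=\bigwedge_{\eta<\omega_1}\bigvee\{s(\xi)\mid\xi\in\dom(s)\setminus\eta\}.
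\end{align*}
For $a\in K$, we say that $s$ is \textbf{$a$-small} if $\limsup s\leq a$. The sequence $\ab{A_\xi\mid\xi<\omega_1}$ \textbf{sinks below} $a$ if every selector has a restriction that is an $a$-small selector.

We say that $K$ satisfies the \textbf{limit law} if, whenever $\ab{A_\xi\mid\xi<\omega_1}$ sinks below $a$ and $c\leq\bigvee A_\xi$ for all $\xi<\omega_1$, we have $c\leq a$.
\end{dfn}

We will need the usual description of relative constructibility by infinitary propositional formulas. Let $Z\in L$ be a nonempty set of variables. A \textbf{literal} is a variable or a negated variable. A \textbf{formula} is built in $L$ from literals by nonempty, set-sized conjunctions and disjunctions. Any $Y\subseteq Z$ can be read as a truth assignment.

\begin{fct}\label{codes}
If $Y\subseteq Z$ and $x\in L[Y]$ is a subset of an ordinal $\theta$, then there is a constructible sequence of formulas $\ab{\varphi_\gamma\mid\gamma<\theta}$ such that $\gamma\in x$ if and only if $Y$ satisfies $\varphi_\gamma$.
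\end{fct}

This is standard. Every element of $L[Y]$ is the value of a term of the ramified language, and this language belongs to $L$. By recursion on rank, each ramified sentence translates into a formula that does not depend on $Y$, with the bounded quantifiers becoming conjunctions and disjunctions over sets of terms.

\begin{thm}\label{law}
Let $K$ be a complete lattice of size at most $\omega_2$ in $L$. Let $N$ be a model in which every $\omega_2$-sequence of ordinals is constructible. Suppose that $N$ contains a sequence $\ab{y_e\mid e\in K}$ of sets of ordinals such that $e\mapsto L[y_e]$ is an isomorphism from $K$ onto an interval of degrees. Then $K$ satisfies the limit law in $L$.
\end{thm}
\begin{proof}
Suppose that in $L$ the sequence $\ab{A_\xi\mid\xi<\omega_1}$ sinks below $a$, and that $c\leq\bigvee A_\xi$ for all $\xi$. We have to show that $y_c\in L[y_a]$. We work in $N$, and all selectors are understood to be constructible. By the remark in the introduction, every sequence of length at most $\omega_2$ whose terms lie in a model $M\subseteq N$ belongs to $M$. In particular $\omega_1^N=\omega_1$.

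Fix an ordinal $\theta>0$ that includes every $y_e$. We use the pairs $(e,\beta)\in K\times\theta$ as variables, and call $(e,\beta)$ true if $\beta\in y_e$. This gives every formula a truth value.

The sequence $\ab{y_e\mid e\in A_\xi}$ belongs to $L[y_1]$, where $1$ is the top of $K$. So it generates a model in the interval. This model includes $L[y_e]$ for each $e\in A_\xi$, and therefore it contains $y_c$. By Fact~\ref{codes} there are formulas $\varphi_{\xi,\gamma}$, for $\xi<\omega_1$ and $\gamma<\theta$, with variables in $A_\xi\times\theta$, such that
\begin{align*}
\gamma\in y_c\iff\varphi_{\xi,\gamma}\text{ is true}.
\end{align*}
For each $\xi$ the sequence $\ab{\varphi_{\xi,\gamma}\mid\gamma<\theta}$ is constructible, so the whole array is constructible.

For a selector $s$, let $H_s$ be the set of constructible sequences of literals $\ab{\sigma_\xi\mid\xi\in\dom(s)}$ such that
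\begin{itemize}
\item the variable of $\sigma_\xi$ lies in $\{s(\xi)\}\times\theta$ for every $\xi\in\dom(s)$, and
\item $\sigma_\xi$ is false for all sufficiently large $\xi\in\dom(s)$.
\end{itemize}
Let $H$ be the union of the sets $H_s$ over all $a$-small selectors $s$.

\smallskip
\textbf{Claim.}\quad $H\in L[y_a]$.

\smallskip
\textit{Proof of claim.} Let $s$ be $a$-small, and let $d_\eta=\bigvee\{s(\xi)\mid\xi\in\dom(s)\setminus\eta\}$. The sequence $\ab{y_{s(\xi)}\mid\xi\in\dom(s)\setminus\eta}$ has its terms in $L[y_{d_\eta}]$, so it belongs to that model. The set $H_s$ is definable from $s$ and any such tail. Hence $H_s\in L[y_{d_\eta}]$ for every $\eta<\omega_1$.

Since $H_s\subseteq L$, the set $H_s$ together with a generator of the least model of the interval generates a model. This model lies in the interval, so it equals $L[y_e]$ for some $e\in K$. We have $e\leq d_\eta$ for all $\eta$, and thus $e\leq\limsup s\leq a$. So $H_s\in L[y_a]$.

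There are at most $\omega_2$ selectors, by $\mathsf{GCH}$ in $L$. Therefore the function $s\mapsto H_s$ on the $a$-small selectors belongs to $L[y_a]$, and so does $H$.\hfill$\blacksquare$

\smallskip
For each $\gamma<\theta$ we define a game $G_\gamma$ of length $\omega$. A position is a constructible sequence $\ab{\psi_\xi\mid\xi<\omega_1}$ in which $\psi_\xi$ is a subformula of $\varphi_{\xi,\gamma}$. The initial position is $\ab{\varphi_{\xi,\gamma}\mid\xi<\omega_1}$. Each round consists of two moves.
\begin{itemize}
\item Player I replaces every term that is a disjunction by one of its disjuncts.
\item Player II then replaces every term that is a conjunction by one of its conjuncts.
\end{itemize}
All other terms are left unchanged by a move. Player II wins if some position of the play has a restriction that belongs to $H$.

Every $\omega_1$-sequence of formulas in $N$ is constructible. So any simultaneous choice of disjuncts or conjuncts made in $N$ is a legal move.

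Suppose that $\gamma\in y_c$. Then all terms of the initial position are true, and player I can keep them all true by choosing true disjuncts. No restriction of such a position belongs to $H$. Thus player I has a winning strategy in $N$.

Suppose that $\gamma\notin y_c$. Then all terms of the initial position are false, and player II can keep them all false by choosing false conjuncts. Consider a play in $N$ in which he does so. In each round, every term that is not a literal is replaced by a proper subformula. So each coordinate $\xi$ reaches a literal after finitely many rounds, and keeps it afterwards. As $\omega_1$ is regular and uncountable in $N$, there is a position $\ab{\psi_\xi\mid\xi<\omega_1}$ of the play for which
\begin{align*}
S=\{\xi<\omega_1\mid\psi_\xi\text{ is a literal}\}
\end{align*}
is unbounded. For $\xi\in S$, let $s(\xi)\in A_\xi$ be the first coordinate of the variable of $\psi_\xi$. The position is constructible, so $s$ is a selector. It has an $a$-small restriction $s'$, and the restriction of the position to $\dom(s')$ belongs to $H_{s'}\subseteq H$. Thus player II has a winning strategy in $N$.

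We have shown that $y_c$ is the set of $\gamma<\theta$ for which player II has a winning strategy for $G_\gamma$ in $N$. By the claim, the sequence of games $\ab{G_\gamma\mid\gamma<\theta}$ belongs to $L[y_a]$, and the two models have the same legal moves. Each game is open for player II. So he has a winning strategy exactly when the initial position receives a rank in the usual recursion for open games, and this recursion is absolute between $L[y_a]$ and $N$. Hence $y_c\in L[y_a]$.
\end{proof}

\begin{lmm}\label{failure}
In $L$, the algebra $\B$ does not satisfy the limit law.
\end{lmm}
\begin{proof}
We work in $L$. Let $A_\xi=\{[t]\mid t\in{}^\xi2\}$. This is a maximal antichain, so $\bigvee A_\xi=1$ for every $\xi<\omega_1$. It suffices to show that $\ab{A_\xi\mid\xi<\omega_1}$ sinks below $0$. Let $s$ be a selector, say $s(\xi)=[t_\xi]$ with $t_\xi\in{}^\xi2$.

Suppose first that there is an $r\in T$ such that every extension of $r$ is extended by some $t_\xi$. The union of a countable chain in $T$ lies in $T$, so we can recursively choose a strictly increasing chain of length $\omega_1$ among the $t_\xi$. Let $s'$ be the corresponding restriction of $s$. Its values decrease, and no node of $T$ extends the whole chain. Hence $\limsup s'=0$.

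Otherwise, the nodes $r\in T$ that are not extended by any $t_\xi$ are dense in $T$. If $r$ is such a node and has length $\eta$, then $r$ is incompatible with $t_\xi$ for every $\xi\in\dom(s)\setminus\eta$. So $[r]\wedge\limsup s=0$ for densely many $r$, and $\limsup s=0$.
\end{proof}

Combining the two sections gives the main result.

\begin{thm}\label{main}
In $L$, the lattice $\K$ is complete and satisfies both infinite distributive laws. It is not isomorphic to any interval of the degrees of constructibility.
\end{thm}
\begin{proof}
The first statement was checked after the definition of $\K$. Suppose that $e\mapsto M_e$ is an isomorphism from $\K$ onto an interval of degrees. Then $b\mapsto M_{(b,0)}$ is an isomorphism from $\B$ onto an interval, since the elements $(b,0)$ are exactly those below $(1,0)$.

By Lemma~\ref{recognition} and the axiom of choice in $N_\varnothing$, this model contains a sequence $\ab{y_b\mid b\in\B}$ such that $y_b$ generates $M_{(b,0)}$. By Theorem~\ref{no new sequences}, every $\omega_2$-sequence of ordinals in $N_\varnothing$ is constructible. Theorem~\ref{law} now shows that $\B$ satisfies the limit law in $L$, contradicting Lemma~\ref{failure}.
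\end{proof}

Theorem~\ref{main} is a theorem of $\mathsf{ZFC}$, so it holds in every outer model of $L$, generic or not. It also applies to forcing over an arbitrary ground model. Recall that a \textbf{ground} is an inner model of $\mathsf{ZFC}$ of which the universe is a set-generic extension.

\begin{crl}
If $W[G]$ is a set-generic extension of a model $W$ of $\mathsf{ZFC}$, then the models of $\mathsf{ZFC}$ between $W$ and $W[G]$, ordered by inclusion, are not isomorphic to $\K$. The grounds of the universe, ordered by inclusion, are not isomorphic to $\K$ either.
\end{crl}
\begin{proof}
Let $G$ be generic for a complete Boolean algebra $\mathbb A\in W$. By the intermediate model theorem \cite[Lemma 15.43]{Jech}, the models of $\mathsf{ZFC}$ between $W$ and $W[G]$ are the $W[G\cap\mathbb D]$, where $\mathbb D\in W$ is a complete subalgebra of $\mathbb A$.

Choose a set of ordinals $x\in W$ such that $L[x]$ contains a rank initial segment of $W$ far above $\mathbb A$. Then $W$ and $L[x]$ have the same complete subalgebras of $\mathbb A$, and the same nice names for subsets of $\mathbb A$ over each of them. So for complete subalgebras $\mathbb D$ and $\mathbb D'$ we have
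\begin{align*}
G\cap\mathbb D\in W[G\cap\mathbb D']\iff G\cap\mathbb D\in L[x][G\cap\mathbb D'].
\end{align*}
By the intermediate model theorem over $L[x]$, the models between $W$ and $W[G]$ are therefore ordered like the interval of degrees from $L[x]$ to $L[x][G]$. The first statement follows from Theorem~\ref{main}.

If the grounds were ordered like $\K$, there would be a least ground $W$. The grounds would then be exactly the models of $\mathsf{ZFC}$ between $W$ and the universe, contradicting the first statement.
\end{proof}

\end{document}
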